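\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\bu{\mathbf{u}}
\def\ol{\overline{L}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Analyticity on rigid hypersurfaces]{Analyticity for singular sums of squares on arbitrary rigid hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kohn's singular sum of squares on the Heisenberg group is analytic hypoelliptic by a theorem of Derridj and Tartakoff. Tartakoff, and then Bove, Derridj, Kohn and Tartakoff, extended this to Levi forms that are a power of $|z|^2$ times a unit. We study
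$$P=L\ol+\ol\,a\,L,\qquad L=\frac{\partial}{\partial z}+i\phi_z\frac{\partial}{\partial t},$$
for arbitrary real analytic functions $\phi(z,\bar z)$ and $a(z,\bar z)\ge0$. We prove that $P$ is analytic hypoelliptic whenever the zeros of $a\Delta\phi$ are isolated. In the pseudoconvex case this condition is also necessary. Taking $a=1$ proves the conjecture of Treves for all pairs of vector fields $\partial_x+A_1(x,y)\partial_t$, $\partial_y+A_2(x,y)\partial_t$.
\end{abstract}
\maketitle

\section{Introduction and statement of theorems}

In \cite{K} J.~J. Kohn showed that the operator
\begin{equation}
P=L\ol+\ol\,a\,L,\qquad L=\frac{\partial}{\partial z}+i\phi_z\frac{\partial}{\partial t},\tag{$*$}
\end{equation}
with $\phi=|z|^2$ and $a=|z|^{2k}$, is hypoelliptic although it loses $k-1$ derivatives. Derridj and Tartakoff \cite{DT05} proved that it is analytic hypoelliptic. Tartakoff \cite{Ta05} did the same for $\phi=|z|^{2m+2}/(m+1)$. The closest result to ours is that of Bove, Derridj, Kohn and Tartakoff \cite{BDKT}, in which $a=|z|^{2k}$, $\phi_{z\bar z}=|z|^{2m}g$ with $g(0)\ne0$, and $\phi_z=\bar z|z|^{2m}h$. These proofs correct a localization of $\partial_t^p$ by means of the field $zL$, as in \cite{DT88}. For real vector fields, operators with a suitable dilation structure were treated by Grigis and Sj\"ostrand \cite{GS}.

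Here $\phi$ and $a\ge0$ are any real valued, real analytic functions on a connected open set $U\subset\C$, with $a\Delta\phi\not\equiv0$. The field $\ol$ defines the CR structure of the rigid hypersurface $\Im w=\phi(z)$, whose Levi form is $\Delta\phi$.

\begin{theorem}\label{T1}
If the zeros of $a\Delta\phi$ are isolated, then $P$ is analytic hypoelliptic: a distribution $u$ is real analytic on every open subset of $U\times\R$ on which $Pu$ is.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $a\Delta\phi$ vanishes on an analytic arc, and that either $a$ does not vanish identically on the arc or $\Delta\phi$ does not change sign across it. Then $P$ is not analytic hypoelliptic.
\end{theorem}

\begin{corollary}
Suppose that $\phi$ is subharmonic, or that the zeros of $a$ are isolated. Then $P$ is analytic hypoelliptic if and only if the zeros of $a\Delta\phi$ are isolated.
\end{corollary}

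When $a=1$ we have $2P=X^2+Y^2$, with $X=\partial_x+\phi_y\partial_t$ and $Y=\partial_y-\phi_x\partial_t$. Every analytic pair $\partial_x+A_1(x,y)\partial_t$, $\partial_y+A_2(x,y)\partial_t$ takes this form locally after a change $t\mapsto t+f(x,y)$. The Poisson strata of such a pair are all symplectic exactly when the zeros of $\Delta\phi$ are isolated. So the Corollary proves the conjecture of Treves \cite{Tr99} for these operators. The conjecture is false in higher dimensions \cite{ABM}. For $a=1$, Theorem \ref{T2} is due to Christ \cite{C94}.

We do not decide the case in which $a$ vanishes on an arc across which $\Delta\phi$ changes sign, and we do not treat coefficients that depend on $t$.

We shall use the following known result. Where $a\Delta\phi\neq0$, the principal symbol of $P$ vanishes to exactly second order on a symplectic manifold, and $P$ is hypoelliptic with loss of one derivative. Hence $P$ is analytic hypoelliptic there \cite{Tr78,Ta80,Me}.

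\section{The {\it a priori} estimate}

In Sections 2--4 the functions $a$ and $B=\Delta\phi$ have no zero in $0<|z|\le4r_0$, where $r_0$ is small. We put $\Omega=\{|z|<r_0\}$. After a linear change of coordinates, $B\ge0$ and $d\phi(0)=0$. Constants may depend on $r_0$, but never on the large parameter $\lambda$.

Let $A=\phi_xdy-\phi_ydx$, so that $dA=B\,dx\wedge dy$, and let
$$\nabla=d-i\tau A,\qquad D=\tfrac12(\nabla_x+i\nabla_y),\qquad D^*=-\tfrac12(\nabla_x-i\nabla_y).$$
On functions $e^{i\tau t}u(z)$, the operators $-P$ and $-\overline P$ act as
$$P^+_\tau=D^*D+DaD^*,\qquad P^-_\tau=DD^*+D^*aD.$$
By treating both we can keep $\tau$ near the positive axis. In this section $\tau=\lambda>0$. For $u\in H^1_0$,
\begin{equation}\label{id}
\|D^*u\|^2=\|Du\|^2+\tfrac\lambda2(Bu,u),\qquad\|\nabla u\|^2=2\|Du\|^2+2\|D^*u\|^2 .
\end{equation}

For $f=a$ or $B$, let $m_f$ be the order of $f$ at $0$, and put $m=m_B$. Let $f^*(z,\rho)$ be the maximum of $f$ on the disc of radius $\rho$ about $z$. For small $\rho$, Taylor's formula gives
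\begin{equation}\label{taylor}
f^*(z,\rho)\approx\sum_{|\alpha|\le m_f}|\partial^\alpha f(z)|\rho^{|\alpha|}.
\end{equation}
It also shows that the functions $f(z+\rho\,\cdot)/f^*(z,\rho)$ are precompact in $C^\infty$, and that their limits are analytic and not identically zero.

\begin{definition}
Given $M\ge1$, define $\rho=\rho_M(z)$ by $\lambda\rho^2B^*(z,\rho)=M$. For $P^+$, let $w(z)^2$ be the mean of $a$ over the disc of radius $\rho(z)$ about $z$. For $P^-$, let $w=1$.
\end{definition}

The radius $\rho$ is modeled on that of Christ \cite{C91}. It is $1$-Lipschitz. By \eqref{taylor}, for $\lambda$ large,
\begin{equation}\label{rho}
\rho_M\ge cM^{1/(m+2)}\rho_1,\qquad |dw|\le Cw/\rho,
\end{equation}
with $c$ and $C$ independent of $M$. For fixed $M$ we also have $\lambda^{-1/2}\lesssim\rho\lesssim\lambda^{-1/(m+2)}$, $\lambda^{-N}\lesssim w\lesssim1$ and $a\lesssim w^2$. Away from $0$, $w\approx1$.

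Let $\HH$ be the space of pairs $\bu=(u,v)\in H^1_0(\Omega)\times L^2(\Omega)$, with norm
$$\|\bu\|_\HH^2=\|w\nabla u\|^2+\|wu/\rho\|^2+\|wu/(r_0-|z|)\|^2+\|v/w\|^2.$$
The third term is bounded by the first two, by Hardy's inequality for $|wu|$. For $P^+$ and $P^-$ respectively, put
\begin{align*}
Q(\bu,\bu')&=(aD^*u,D^*u')+(v,Du')+(Du,v')-(v,v'),\\
Q(\bu,\bu')&=(D^*u,D^*u')+(aDu,Du')+(v,v').
\end{align*}
Then $Q(\bu,\bu')=(P^\pm_\tau u,u')$ when $u\in C_0^\infty$ and $v=Du$, respectively $v=0$. The first form is a mixed formulation in the sense of \cite{Br}. It places the whole loss of derivatives in the weight $w$, so that the following estimate is stable under perturbation.

\begin{proposition}\label{apriori}
Fix $M$ large. For all large $\lambda$, the map $Q:\HH\to\HH^*$ is invertible, and $Q$ and $Q^{-1}$ are bounded uniformly in $\lambda$.
\end{proposition}

\begin{proof}
Boundedness is clear. Take $w$ as for $P^+$. We first show that, for each fixed $M$,
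\begin{equation}\label{L1}
\|w\nabla u\|+\|wu/\rho\|\lesssim\|wDu\|+\|\sqrt a\,D^*u\|,\qquad u\in H^1_0(\Omega).
\end{equation}
Extend $u$ by zero. Let $\Delta$ and $\Delta'$ be the discs about $z_0$ of radii $\rho/2$ and $\rho/4$, with $\rho$ and $w$ evaluated at $z_0$. For each $\epsilon>0$ we claim that
$$\|\nabla u\|_{\Delta'}+\rho^{-1}\|u\|_{\Delta'}\le\epsilon\rho^{-1}\|u\|_\Delta+C_\epsilon\big(\|Du\|_\Delta+w^{-1}\|\sqrt aD^*u\|_\Delta\big).$$
If not, take a sequence of counterexamples, rescale to $\rho=1$, pass to the radial gauge about $z_0$, and normalize the left side to be $1$. Along a subsequence the rescaled $\lambda\rho^2B$ and $a/w^2$ converge to nonzero analytic functions. The $u$'s are bounded in $L^2$ and $Du\to0$, so by ellipticity a subsequence converges in $H^1_{loc}$. The limit is nonzero and satisfies $Du=D^*u=0$. Since $[D,D^*]$ is a nonzero analytic function, this is impossible. Multiplying by $w$ and summing over a cover of bounded overlap gives \eqref{L1}.

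Use \eqref{L1} with $a=1$ and $M=1$, together with \eqref{id} and \eqref{rho}. We obtain
\begin{equation}\label{L0}
\|u/\rho\|\le CM^{-1/(m+2)}\|D^*u\|,\qquad\|\nabla u\|\le2\|D^*u\|.
\end{equation}
This proves the proposition for $P^-$.

For $P^+$, apply \eqref{L0} to $u=\rho\eta/w$ with $\eta\in C_0^\infty(\Omega)$. If $M$ is large, the derivative of $\rho/w$ is absorbed, and $\|\eta/w\|\le\|\rho D^*\eta/w\|$. By duality, given $v$ there is $k$ with $Dk=v/w^2$ in $\Omega$ and $\|wk/\rho\|\le\|v/w\|$. Put $u'=\chi k$, where $\chi\in C_0^\infty(\Omega)$ is $1$ near $0$. Applying \eqref{id} to $wu'$, and using $w\approx1$ away from $0$, we find
\begin{equation}\label{L2}
\|(u',0)\|_\HH\lesssim\|v/w\|,\qquad\|v/w\|^2\lesssim|(v,Du')|+\|v\|\,\|v/w\|.
\end{equation}

Now let $q=\|Q\bu\|_{\HH^*}$. Testing with $(u,-v)$ and taking real parts gives $\|\sqrt aD^*u\|^2+\|v\|^2\lesssim q\|\bu\|_\HH$. Testing with pairs $(0,v')$ gives $\|w(Du-v)\|\le q$. Testing with $(u',0)$ and using \eqref{L2} gives $\|v/w\|\lesssim q+\|\sqrt aD^*u\|+\|v\|$. With \eqref{L1}, these yield $\|\bu\|_\HH\lesssim q+(q\|\bu\|_\HH)^{1/2}$. Since $Q$ is Hermitian, the proof is complete.
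\end{proof}

\section{The deformation in $\tau$ and its commutators}

Our aim is to continue $Q^{-1}$ holomorphically to $\tau=\lambda e^\zeta$, for $\zeta$ in a disc independent of $\lambda$.

\subsection{The homogeneous case}
This subsection is only motivation. If $\phi$ is homogeneous of degree $m+2$, the dilation by $e^{-\zeta/(m+2)}$ removes $\zeta$ from $\tau A$, and it still makes sense for complex $\zeta$. This is complex scaling. Deformations of this kind were used for analytic regularity in \cite{Sj83,GS}.

In general $B$ is very small along several mutually tangent curves, as for
$$B=(y^2+x^{20})\big((y-x^2)^2+x^{20}\big)\big((y-x^2-x^3)^2+x^{20}\big).$$
The integrals of $B$ between consecutive curves grow like different powers of $x$, so each gap calls for its own rate of dilation. The curves are too close together to interpolate between these rates with bounded derivatives. We shall instead split a function according to its radial frequency, with one band for each gap, and dilate each band at its own rate.

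\subsection{Coordinates in the general case}

\begin{definition}
Let $p\ge0$ be a function of real variables $X$. We write $f\in S(p)$ if $f$ extends holomorphically with $|f(X+Y)|\le Cp(X)$ for complex $|Y|<\kappa$. Here $C$ and $\kappa>0$ do not depend on $X$ or on any parameter present. If $\zeta$ is among the variables, its only real base value is $0$. We call $f$ \emph{tame} if $f>0$ and $f\in S(f)$. We call a weight $p(s)$ \emph{temperate} if $p(s)\le Ce^{C|s-s'|}p(s')$.
\end{definition}

By Cauchy's inequalities, a tame $f$ satisfies $f(X+Y)=f(X)(1+O(|Y|))$. So it is temperate. Sums, products, quotients and positive integrals of uniformly tame functions are tame. We shall decrease $\kappa$ finitely many times, and we always take $|\zeta|\ll\kappa$.

Put $\ell(s)=(1+e^{-s})^{-1}$ and $\Phi(r)=\int_{|z|<r}B$. Define $R(s,\zeta)$ by
$$e^\zeta\Phi(R)=\Phi(r_0)\ell(s).$$
Since $\Phi$ is $r^{m+2}$ times a positive analytic function, $R$ and $R_s$ are tame. At $\zeta=0$ we have $R\approx\ell^{1/(m+2)}$ and $R_s\approx R(1-\ell)\approx R(r_0-R)$. Write $z=re^{-i\theta}$, and let a prime on a function of $s$ denote $\partial_s$.

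\begin{lemma}\label{coord}
After a rotation, there are $n\ge2$ and a function $\Theta(s,\omega,\zeta)$, $0\le\omega\le n+1$, with the following properties. For real $\zeta$, $\Theta$ increases continuously from $0$ to $2\pi$ in $\omega$. Put
$$Z_\zeta=(R\cos\Theta,-R\sin\Theta),\qquad\beta(s,\omega,\zeta)=e^\zeta\int_{-\infty}^sRR_s\int_0^\Theta B\,d\theta\,ds,$$
and let $\beta_j=\beta|_{\omega=j}$ and $\delta_j=\beta_{j+1}-\beta_j$. Then, in the variables $(s,\zeta)$ and uniformly in $\omega$:
\begin{enumerate}
\item[(i)] $\Theta\in S(1)$ and $\Theta_s\in S(R_s/R)$, and $\Theta_\omega$, $a\circ Z_\zeta$ and $B\circ Z_\zeta$ are tame;
\item[(ii)] $\beta$ is affine in $\omega$ on each $[j,j+1]$, $\delta_j'$ is tame, $\delta_j'\lesssim\ell'$, and $\partial_\zeta\delta_j\in S(\delta_j')$;
\item[(iii)] for $\omega\le1$ and for $\omega\ge n$, $\beta$ is independent of $\zeta$ and $\Theta_\omega\approx1$; also $\delta_0'\approx\delta_n'\approx\ell'$;
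\item[(iv)] $\rho\circ Z_0$ and $w\circ Z_0$ are temperate in $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rotate so that the lowest homogeneous parts of $a$ and $B$ do not vanish on the ray $\theta=0$. Apply the theorems of Weierstrass and Puiseux to $r^{-m_f}f$, for $f=a$ and $f=B$. If $r_0$ is small, then
\begin{equation}\label{puiseux}
f=r^{m_f}f_0(r,\theta)\prod_k\big((\theta-\alpha_k(r))^2+\eta_k(r)^2\big)
\end{equation}
for $0<r\le4r_0$ and $0\le\theta\le2\pi$. Here $f_0$ is analytic and positive up to $r=0$. The $\alpha_k$ and $\eta_k$ are real convergent Puiseux series, with $0<\alpha_k(0)<2\pi$. We have $\eta_k>0$ because the zero of $f$ is isolated.

Let $\psi_2<\dots<\psi_{n-1}$ be the distinct $\alpha_k$ of both $a$ and $B$. Let $\psi_0=0$ and $\psi_{n+1}=2\pi$. Define $\psi_1(r)$ and $\psi_n(r)$ by requiring that the integrals of $B$ over $[0,\psi_1]$ and over $[\psi_n,2\pi]$ both equal $\epsilon_0\int_0^{2\pi}B\,d\theta$. For small $\epsilon_0$ these two curves are analytic at $r=0$, and $B\approx r^m$ on both intervals. Choose $N$ so that $r^N\lesssim\eta_k$ and $r^N\lesssim\psi_{j+1}-\psi_j$ for all $k$ and $j$.

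For $2\le j\le n-1$, replace $\psi_j$ by $\psi_j+\epsilon_j(\zeta)r^N$, where $\epsilon_j(0)=0$ and
\begin{equation}\label{flux}
e^\zeta\int_0^{R(+\infty,\zeta)}\int_0^{\psi_j+\epsilon_jr^N}B\,r\,d\theta\,dr\quad\text{is independent of }\zeta.
\end{equation}
The derivative of this expression in $\epsilon_j$ is positive, so $\epsilon_j$ exists and is holomorphic. For the other values of $j$, \eqref{flux} holds with $\epsilon_j=0$. From now on $\psi_j$ denotes the modified curve.

In the $j$th sector write $\theta=\psi_j+\ell(\nu)(\psi_{j+1}-\psi_j)$, and use the variables $(\log r,\nu,\zeta)$ with $r\le2r_0$. Positive Puiseux series are tame, and so are $\ell$ and $1-\ell$. Up to sign, each $\theta-\alpha_k$ is a sum of tame functions plus an element of $S(r^N)\subset S(\eta_k)$. So $a$ and $B$ are tame, by \eqref{puiseux}. Hence so are
$$F_-=\int_{\psi_j}^\theta B\,d\theta=\int_{-\infty}^\nu B\theta_\nu\,d\nu,\qquad F_+=\int_\theta^{\psi_{j+1}}B\,d\theta .$$
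At real points with $\nu\le0$, no factor in \eqref{puiseux} is more than four times larger at a point of $[\psi_j,\theta]$ than at $\theta$. Therefore $F_-\lesssim B\theta_\nu$. Likewise $F_+\lesssim B\theta_\nu$ for $\nu\ge0$. Thus $H=\log(F_-/F_+)$ satisfies
$$H_\nu=B\theta_\nu(F_-^{-1}+F_+^{-1})\ge c>0,$$
and its derivatives belong to $S(1)$. By the implicit function theorem, the equation
$$F_-=(\omega-j)(F_-+F_+),\qquad j<\omega<j+1,$$
determines $\nu$ as a holomorphic function of $(\log r,\zeta)$. The size of the complex neighborhood and the bounds on the derivatives are uniform in $\omega$. Let $\Theta$ be the resulting angle, evaluated at $r=R(s,\zeta)$.

Since $\Theta_\omega=(F_-+F_+)/B$ and $r\Theta_r\in S(1)$, we have (i) and (iii). Also $\beta$ is piecewise affine, and $\delta_j'=e^\zeta RR_s(F_-+F_+)$ is tame. At $\zeta=0$, $F_-+F_+$ is a Puiseux series in $r$. Hence $\delta_j'\approx\ell^{c}(1-\ell)$ for some $c\ge1$. It follows that at each $s$ the smaller of the tame functions $\int_{-\infty}^s\delta_j'$ and $\int_s^\infty\delta_j'$ is $O(\delta_j')$. Their sum is independent of $\zeta$, by \eqref{flux}. This gives $\partial_\zeta\delta_j\in S(\delta_j')$.

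Finally, at $\zeta=0$ the Euclidean metric is comparable to $dr^2+r^2\Theta_\omega^2d\omega^2$. So for $0\le h\le1$ the maps $(r,\omega)\mapsto(e^{-h}r,\omega)$ are uniformly bi-Lipschitz, and they change $a$ and $B$ by bounded factors. By \eqref{taylor} they change $\rho$ and $w$ by bounded factors too. This proves (iv).
\end{proof}

Let $\Xi=e^\zeta\int_{-\infty}^sA(\partial_sZ_\zeta)\,ds-\beta$. Then $\Xi\in S(R)$. Since $e^\zeta Z_\zeta^*dA=-\beta_{s\omega}\,ds\wedge d\omega$, we have
$$e^\zeta Z_\zeta^*A=\beta'ds+d\Xi .$$
For real $\zeta$, $Z_\zeta$ parametrizes a slit disc; call the full disc $\Omega_\zeta$. The map $T_\zeta u=e^{-i\lambda\Xi}\,u\circ Z_\zeta$ carries $\nabla$, at $\tau=\lambda e^\zeta$, into the pair
$$\nabla_s^\zeta=\partial_s-i\lambda\beta'(s,\omega,\zeta),\qquad\partial_\omega .$$
The Jacobian of $Z_\zeta$ has modulus $J=RR_s\Theta_\omega$. By (i), the Cartesian derivatives and the fields $R_s^{-1}\partial_s$, $(R\Theta_\omega)^{-1}\partial_\omega$ are combinations of each other with coefficients in $S(1)$. Put
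$$(X_0^\zeta,X_1^\zeta,X_2^\zeta,X_3^\zeta)\bu=(u,\nabla_s^\zeta u,\partial_\omega u,v),$$
and define temperate weights, evaluated at $\zeta=0$, by
$$(p_0,p_1,p_2,p_3)=J^{1/2}\Big(\frac w\rho+\frac w{r_0-R},\ \frac w{R_s},\ \frac w{R\Theta_\omega},\ \frac1w\Big).$$
Then $T_\zeta$ maps $H^1_0(\Omega_\zeta)\times L^2(\Omega_\zeta)$ onto a space independent of $\zeta$, which we identify with $\HH$. It consists of the pairs with $u\in H^1_{loc}$,
$$u(s,n+1)=e^{i\lambda\beta_{n+1}(s)}u(s,0),\qquad\sum_\alpha\|p_\alpha X_\alpha^0\bu\|^2_{L^2(ds\,d\omega)}<\infty,$$
and this sum is equivalent to $\|\bu\|_\HH^2$. (The origin is removable for $H^1$, and the weight $p_0$ enforces the boundary condition.) The form $Q$ on $\Omega_\zeta$ becomes
\begin{equation}\label{Qz}
Q_\zeta(\bu,\bu')=\sum_{\alpha,\alpha'=1}^3\iint c_{\alpha\alpha'}\,X_\alpha^\zeta\bu\;\overline{X_{\alpha'}^{\bar\zeta}\bu'}\;ds\,d\omega,\qquad c_{\alpha\alpha'}\in S(p_\alpha p_{\alpha'}).
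\end{equation}
Here we have used $a\circ Z_\zeta\in S(w^2)$. Formula \eqref{Qz} defines $Q_\zeta$ for complex $\zeta$ as well. For each $\lambda$ it is a holomorphic family of bounded forms, but the bound is not uniform in $\lambda$.

\subsection{The bands}
In this subsection $\omega$ is fixed and $\zeta=0$. Put $b=\lambda\beta$, $b_j=\lambda\beta_j$, $E_j=e^{ib_j}$ and $\nabla_s=\nabla_s^0$. Since $\Re\delta_j'>0$ in a strip,
\begin{equation}\label{sign}
\Im\delta_j(s,0)\ \text{ has the sign of }\ \Im s.
\end{equation}
So $\MM_j=\max(|E_j|,|E_{j+1}|)$ equals $|E_j|$ above the real axis and $|E_{j+1}|$ below it.

\begin{definition}
For $\Im s\neq0$ let
$$C_jf(s)=\frac{E_j(s)}{2\pi i}\int_\R\frac{e^{-(s'-s)^2}}{s'-s}\,\frac{f(s')}{E_j(s')}\,ds'.$$
Put $\Pi_0=-C_1$ in $-\kappa<\Im s<0$, and $\Pi_n=C_n$ in $0<\Im s<\kappa$. For $0<j<n$ put $\Pi_j=C_j-C_{j+1}$ in $|\Im s|<\kappa$. For $F$ holomorphic in the $j$th of these strips, let
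$$\|F\|_{j,p}^2=\sum_{l\in\mathbb Z}p(l)^2\sup_\sigma\int_l^{l+1}|F/\MM_j|^2(s+i\sigma)\,ds .$$
\end{definition}

Each $C_jf$ jumps by $f$ across $\R$. Hence $\Pi_jf$ is holomorphic across $\R$ for $0<j<n$, and $\sum_{j=0}^n\Pi_j=I$ on $\R$. Put
$$\mu_j=\operatorname{dist}\big(b',[b_j',b_{j+1}']\big),\qquad\gamma=\min(1,\lambda\ell').$$
If $j\le\omega\le j+1$, then $\mu_j=0$. Otherwise $\mu_j$ is a positive combination of the $\lambda\delta_i'$, and so is tame.

\begin{proposition}\label{bands}
For every temperate weight $p$,
\begin{gather}
\|\Pi_jf\|_{j,p}\lesssim\|pf\|,\label{b1}\\
\|\nabla_s\Pi_jf\|_{j,p}+\|\Pi_jf\|_{j,p\mu_j}\lesssim\|p\nabla_sf\|+\|p\gamma f\|.\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
Split $f$ into pieces supported in unit intervals. Use the $L^2$ bound for the Cauchy integral on nearby intervals, and the Gaussian on distant ones. This gives \eqref{b1}, even in strips of width $2\kappa$.

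Next, $\partial_s-ib_j'$ commutes with $C_j$. Put $d=b'-b_j'$. Then $d=0$ or $|d|$ is tame, and $|d|\lesssim\lambda\ell'$. We have
$$[\nabla_s,C_j]f(s)=E_j(s)\int k(s,s')\,(f/E_j)(s')\,ds',$$
where $k$ is a constant times $e^{-(s'-s)^2}(d(s')-d(s))/(s'-s)$. Throughout the strip,
$$|k|+|\partial_{s'}k|\lesssim|d(s')|\,e^{-(\Re s-s')^2/2}.$$
On the real axis,
$$\frac f{E_j}=\frac1{1+d^2}\,\frac f{E_j}+\frac{id}{1+d^2}\Big(\frac{\nabla_sf}{E_j}-\Big(\frac f{E_j}\Big)'\Big).$$
Insert this and integrate the last term by parts. The result is
$$|[\nabla_s,C_j]f(s)|\lesssim|E_j(s)|\int e^{-(\Re s-s')^2/2}\big(|\nabla_sf|+\gamma|f|\big)\,ds'.$$
With \eqref{b1}, this bounds the first term of \eqref{b2}, again in width $2\kappa$.

For the second term suppose that $\omega>j+1$. (The case $\omega<j$ is symmetric.) Let $F=\Pi_jf$, and integrate $F'-ib'F=\nabla_sF$ vertically from $s-i\kappa$ to $s$. Write $\mu=\mu_j(\Re s)$. On this segment $\Re(b'-b_j')\ge\Re(b'-b_{j+1}')\ge\mu/2$. Therefore
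$$\frac{|F|}{\MM_j}(s)\le e^{-\kappa\mu/2}\frac{|F|}{\MM_j}(s-i\kappa)+\int_0^\kappa e^{-\sigma\mu/2}\frac{|\nabla_sF|}{\MM_j}(s-i\sigma)\,d\sigma .$$
Multiply by $\mu$ and note that $\mu e^{-\kappa\mu/2}\lesssim\gamma$. Minkowski's inequality on each unit interval finishes the proof.
\end{proof}

\subsection{Dilating the bands}
By Lemma \ref{coord}(ii) and the implicit function theorem, the equation
\begin{equation}\label{g}
\delta_j(g_j(s,\zeta),0)=\delta_j(s,\zeta)
\end{equation}
has a holomorphic solution $g_j=s+O(|\zeta|)$ in a fixed strip. It is real for real $s$ and $\zeta$.

\begin{definition}
For $0\le j\le n$ let
$$U_j^\zeta F(s)=e^{i\lambda\beta_j(s,\zeta)}(F/E_j)(g_j(s,\zeta))=e^{i\lambda\beta_{j+1}(s,\zeta)}(F/E_{j+1})(g_j(s,\zeta)).$$
Take a smooth $\chi(\omega)$, $0\le\chi\le1$, equal to $1$ on $[\frac12,n+\frac12]$ and to $0$ near $0$ and $n+1$. Acting on both components of $\bu$, put
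$$W_\zeta=\sum_{j=0}^nU_j^{\zeta\chi(\omega)}\Pi_j.$$
\end{definition}

The two expressions for $U_j^\zeta$ agree by \eqref{g}. By Lemma \ref{coord}(iii), $U_0^\zeta=U_n^\zeta=I$. The chain rule gives the commutation relations
\begin{align}
\nabla_s^\zeta U_j^\zeta F&=g_j'\,U_j^\zeta\nabla_sF+e_j\,U_j^\zeta F,&e_j&\in S(\mu_j),\label{c1}\\
\partial_\zeta U_j^\zeta F&=(\partial_\zeta g_j)\,U_j^\zeta\nabla_sF+\tilde e_j\,U_j^\zeta F,&\tilde e_j&\in S(\lambda\ell').\label{c2}
\end{align}
Indeed,
\begin{align*}
e_j&=i\lambda\,\partial_s\big[(\beta_j-\beta)(s,\zeta)-(\beta_j-\beta)(g_j,0)\big],\\
\tilde e_j&=i\lambda\big[\partial_\zeta\beta_j+(\partial_\zeta g_j)\,(\beta-\beta_j)'(g_j,0)\big].
\end{align*}
By \eqref{g}, $e_j$ is unchanged if $\beta_j$ is replaced by $\beta_{j+1}$, and it vanishes for $j\le\omega\le j+1$. This gives $e_j\in S(\mu_j)$. The bound for $\tilde e_j$ follows from Lemma \ref{coord}(ii).

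The functions $U_j^\zeta F$ may be exponentially large in $\lambda$. Their pairings are not.

\begin{lemma}\label{pair}
If $p$ and $\tilde p$ are temperate and $c\in S(p\tilde p)$, then
$$\Big|\int_\R c\;U_j^\zeta F\;\overline{U_k^{\bar\zeta}H}\,ds\Big|\lesssim\|F\|_{j,p}\|H\|_{k,\tilde p}.$$
\end{lemma}

\begin{proof}
Write $H^\sharp(s)=\overline{H(\bar s)}$. For fixed $\lambda$ the $E_j^{\pm1}$ are bounded in the strip, so the changes of contour below are justified.

If $j=k\in\{0,n\}$, use the Schwarz inequality. If $0<j=k<n$, the integrand is $c\cdot(FH^\sharp)\circ g_j$. Take $g_j$ as the variable, move the contour back to $\R$, and use the Schwarz inequality.

If $j>k$, the integrand is
$$c\cdot(F/E_j)(g_j)\cdot(H/E_{k+1})^\sharp(g_k)\prod_{k<l<j}e^{i\lambda\delta_l(g_l,0)}.$$
It is holomorphic above the axis, also when $j=n$ or $k=0$. Move the contour to $\Im s=\kappa/2$. There every $g_l$ has imaginary part between $\kappa/4$ and $3\kappa/4$. By \eqref{sign} the product has modulus at most $1$. The two middle factors have moduli $|F/\MM_j|(g_j)$ and $|H/\MM_k|(\bar g_k)$. The mean value inequality on discs of radius $\kappa/8$ bounds them by the local terms in the two norms. The case $j<k$ is symmetric.
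\end{proof}

From here on, $R$ without arguments means $R(s,0)$, and $L^2$ means $L^2(J(s,\omega,0)\,ds\,d\omega)$.

\begin{proposition}\label{W}
For $\zeta$ in a disc independent of $\lambda$, $W_\zeta$ is a holomorphic family of bounded operators on $\HH$, with $W_0=I$. Moreover,
\begin{gather}
|Q_\zeta(W_\zeta\bu,W_{\bar\zeta}\bu')|\le C\|\bu\|_\HH\|\bu'\|_\HH,\label{W1}\\
\|e^{-C\lambda|\zeta|R}\,W_\zeta\bu\|_{L^2}\le C\lambda^N\|\bu\|_\HH.\label{W2}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{coord}(iii), $\nabla_s^\zeta=\nabla_s^{\zeta\chi(\omega)}$ for every $\omega$. Also $\Pi_j$ commutes with $\partial_\omega$. On the support of $d\chi$ we have $p_2\lesssim p_1$, and $\mu_j\gtrsim\lambda\ell'$ for $0<j<n$.

By \eqref{c1} and \eqref{c2}, $X_\alpha^\zeta W_\zeta\bu$ is therefore a finite sum of terms $c\,U_j^{\zeta\chi}F$ with $c\in S(p)$. The pair $(p,F)$ is one of
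$$(1,\Pi_jX_\alpha^0\bu)\ \ (\alpha\ne1),\qquad(1,\nabla_s\Pi_ju),\qquad(\mu_j,\Pi_ju).$$
The last two occur only for $\alpha=1$, or for $\alpha=2$ on the support of $d\chi$.

Next we check that $\gamma p_1\lesssim p_0$. For $R\le r_0/2$,
$$\gamma/R_s\lesssim\min(R^{-1},\lambda R^{m+1})\le\lambda^{1/(m+2)}\lesssim1/\rho,$$
while for $R\ge r_0/2$ we have $R_s\approx r_0-R$. Proposition \ref{bands} now shows that every term satisfies
\begin{equation}\label{terms}
\int\|F\|^2_{j,pp_\alpha}\,d\omega\lesssim\|\bu\|_\HH^2.
\end{equation}
Then \eqref{W1} follows from \eqref{Qz} and Lemma \ref{pair}.

For real $s$ we have $|\Im\beta_j(s,\zeta)|\le C|\zeta|R$. Hence
$$|U_j^\zeta F|\le e^{C\lambda|\zeta|R}\,|F/\MM_j|\circ g_j.$$
The function $\MM_j$ varies by a bounded factor on discs of radius $c/\lambda$. For $0<j<n$, the mean value inequality on these discs gives
$$\|p\,e^{-C\lambda|\zeta|R}U_j^\zeta F\|_{L^2(ds)}\lesssim\lambda^{1/2}\|F\|_{j,p},$$
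and for $j=0,n$ this is immediate. With \eqref{terms} we obtain \eqref{W2}.

We also obtain that $W_\zeta$ is locally bounded on $\HH$ for fixed $\lambda$. Indeed, $p_1|\nabla_s^\zeta-\nabla_s^0|\lesssim\lambda p_0$, and $W_\zeta=I$ near $\omega=0$ and $\omega=n+1$. Holomorphy follows from the defining formula.
\end{proof}

\begin{proposition}\label{G}
For large $\lambda$, and $\zeta$ in a disc independent of $\lambda$, there is a holomorphic family of operators $G(\zeta)$ on $L^2$ with the following properties. For real $\zeta$, $\tau=\lambda e^\zeta$ and $u\in C_0^\infty(\Omega_\zeta)$,
$$G(\zeta)\big((P^\pm_\tau u)\circ Z_\zeta\big)=u\circ Z_\zeta.$$
With $C$ independent of $r_1$,
$$\|1_{\{R\le r_1\}}G(\zeta)1_{\{R\le r_1\}}\|\le C\lambda^Ne^{C\lambda|\zeta|r_1}.$$
\end{proposition}

\begin{proof}
Let $K(\zeta)=W_{\bar\zeta}^*Q_\zeta W_\zeta$. By \eqref{W1} and Cauchy's inequalities, $\|K(\zeta)-Q_0\|\le C|\zeta|$. By Proposition \ref{apriori}, $K(\zeta)^{-1}$ exists and is uniformly bounded on a fixed disc. For $\zeta$ very small, depending on $\lambda$, $W_\zeta$ is invertible, and so
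$$W_\zeta K(\zeta)^{-1}W_{\bar\zeta}^*\,Q_\zeta=I .$$
By analytic continuation this identity holds on the whole disc.

Given $f\in L^2$, apply $W_\zeta K(\zeta)^{-1}W_{\bar\zeta}^*$ to the functional
$$\bu'\mapsto\iint e^{-i\lambda\Xi}f\,\overline{u'}\,J(s,\omega,\zeta)\,ds\,d\omega.$$
Let $G(\zeta)f$ be $e^{i\lambda\Xi}$ times the first component of the result. This is the required left inverse. Its bound follows from \eqref{W2} and $|\Im\Xi|\le C|\zeta|R$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $Pu$ be analytic near the origin. Then $u$ is analytic off the axis $z=0$, by the result quoted in the Introduction. The analytic wave front set of $u$ lies in the characteristic set \cite[Theorem 8.6.1]{H}, and hence in a narrow cone about $\pm dt$.

Write $u=u_++u_-$, where $WF_A(u_\pm)$ is contained in the part of $WF_A(u)$ on which $\pm\tau>0$ \cite[\S8.4]{H}. Then $Pu_\pm$ is analytic. By the Cauchy--Kovalevskaya theorem we may assume that $Pu_\pm=0$. Since $\overline P\,\overline{u_-}=0$, the argument for $u_+$ will apply to $\overline{u_-}$, with $P^-_\tau$ in place of $P^+_\tau$. So it suffices to show that $(0,dt)\notin WF_A(u_+)$.

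Regard $z=(x,y)$ as a point of $\C^2$. By \cite[Theorem 8.4.15]{H}, $u_+$ is the boundary value of a holomorphic function $F$ of temperate growth in
$$\Im t>|\Im z|,\qquad|z|,|t|<3t_0,$$
for some small $t_0$. We have $PF=0$. We shall choose $r_1\ll\min(t_0,r_0)$, and after that $\epsilon$ small. Put
$$\eta=\epsilon t_0^2/100,\qquad t_\pm=\pm t_0+i\eta,\qquad\hat u(z,\tau)=\int_{t_-}^{t_+}e^{-i\tau t}F(z,t)\,dt,$$
$$\tau=\lambda e^\zeta=\lambda(1+\epsilon t_0\nu),\qquad\Lambda=\lambda\epsilon t_0^2 .$$
For complex $|\nu|\le1$ we have $|\zeta|\le2\epsilon t_0$. If also $R\le r_1$, then $|\Im Z_\zeta|\le C|\zeta|r_1\le\eta/2$.

Integration by parts gives
$$P^+_\tau\hat u=\sum_\pm e^{-i\tau t_\pm}f_\pm,$$
with $f_\pm$ holomorphic and $O(\lambda)$ for $|\Im z|\le\eta/2$. Near the real annulus $r_1/4\le|z|\le2r_1$, $F$ continues across the real domain, to a distance $2c$ independent of $\epsilon$. There we move the path of integration down to $\Im t=-c$. The two vertical sides and the bottom give
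$$\hat u=\sum_\pm e^{-i\tau t_\pm}v_\pm+v_0,$$
with $v_\pm$ holomorphic and bounded, and $v_0=O(e^{-c\lambda/2})$.

Let $\chi_\zeta(z)=\tilde\chi(e^\zeta\Phi(|z|))$, where $\tilde\chi$ is smooth and chosen so that $\chi_0=1$ for $|z|\le r_1/2$ and $\chi_0$ is supported in $|z|<r_1$. The argument of $\tilde\chi$ at the point $Z_\zeta$ does not depend on $\zeta$. So each derivative of $\chi_\zeta$, composed with $Z_\zeta$, extends holomorphically in $\zeta$. Thus, for real $\zeta$,
\begin{equation}\label{data}
\big(P^+_\tau(\chi_\zeta\hat u)\big)\circ Z_\zeta=\sum_\pm e^{-i\tau t_\pm}F_\pm+O(\lambda^Ne^{-c\lambda/2}).
\end{equation}
All terms are supported in $R\le r_1$. The $F_\pm$ are holomorphic and $O(\lambda^N)$ for $|\nu|\le1$.

For real $|\xi|\le1$ and $|z_1|\le r_1/8$, put
$$h(z)=e^{-i\lambda\xi\cdot z-\lambda(z-z_1)^2},\qquad I(\tau)=\int_{\R^2}\chi_0\,\hat u\,h\,dx\,dy .$$
Then $|h\circ Z_\zeta|\le e^{C\lambda|\zeta|r_1}$ for $R\le r_1$. For real $\zeta$, replacing $\chi_0$ by $\chi_\zeta$ changes $I$ by $O(e^{2\eta\lambda-\lambda r_1^2/25})$. Apply $G(\zeta)$ to \eqref{data} and integrate against $(h\circ Z_\zeta)J$. For $-1\le\nu\le1$ we obtain
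\begin{equation}\label{I}
I(\tau)=\sum_\pm e^{-i\tau t_\pm}I_\pm(\nu)+O(e^{-c'\lambda}),
\end{equation}
where $c'>0$ does not depend on $\epsilon$ once $\epsilon$ is small. The $I_\pm$ are holomorphic for $|\nu|\le1$, and are $O(\lambda^Ne^{C\Lambda r_1/t_0})$ there.

For complex $|t_1|\le t_0/10$, the Fourier transform of the Gaussian gives
\begin{multline}\label{FBI}
\int_{t_-}^{t_+}\!\!\int_{\R^2}\chi_0hF\,e^{-i\lambda t-\epsilon\lambda(t-t_1)^2/2}\,dx\,dy\,dt\\
=\Big(\frac\Lambda{2\pi}\Big)^{1/2}\int_\R I(\tau)\,e^{-\Lambda\nu^2/2+i\Lambda\nu t_1/t_0}\,d\nu .
\end{multline}
For real $\tau$ we have $|I(\tau)|\le Ce^{\eta\tau}$. So the range $|\nu|\ge1$ contributes $O(e^{-\Lambda/4})$. The remainder in \eqref{I} contributes an exponentially small amount if $\epsilon$ is small.

In the term with $I_\pm$, replace $[-1,1]$ by the unit semicircle on which $\pm\Im\nu\le0$. There
$$|e^{-i\tau t_\pm}|\le e^{-\Lambda|\Im\nu|+\Lambda/50},\qquad-\tfrac12\Re\nu^2-|\Im\nu|\le-\tfrac12 .$$
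This term is therefore $O(e^{-\Lambda/4})$, provided $r_1/t_0$ is small. So \eqref{FBI} is exponentially small in $\lambda$, uniformly in $(z_1,\xi,t_1)$.

Finally, the kernel in $t$ is $O(e^{-\Lambda/4})$ where $|\Re t|\ge t_0$ and $0\le\Im t\le\eta$. By Cauchy's theorem and the temperate growth of $F$, \eqref{FBI} differs by an exponentially small amount from the FBI transform of a cutoff of $u_+$. This transform is taken at the point $(z_1,\Re t_1)$ and the covector $(\xi,1-\epsilon\Im t_1)$. These fill a neighborhood of $(0,dt)$. Uniform exponential decay on such a neighborhood means that $(0,dt)\notin WF_A(u_+)$ \cite{Sj82}. \qed

\section{Proof of Theorem \ref{T2}}

Take a generic point of the arc as the origin. In suitable analytic coordinates, $B$ and $a$ are units times $y^{q-1}$ and $y^{2k}$, with $(q,k)\ne(1,0)$. By hypothesis, $q$ is odd or $k=0$. We may assume that the unit in $B$ is positive.

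Suppose that $P$, and hence $\overline P$, is analytic hypoelliptic. We use a standard argument. Baire's theorem, applied to the space of $L^2$ solutions in a cylinder, gives $\|\partial_t^lu\|\le C^{l+1}l!\,\|u\|$, with the left side taken over a smaller cylinder. So for discs $\Delta'\Subset\Delta$,
\begin{equation}\label{decay}
P^\pm_\lambda u=0\ \text{ in }\Delta\quad\Longrightarrow\quad\|u\|_{H^1(\Delta')}\le Ce^{-c\lambda}\|u\|_{L^2(\Delta)}.
\end{equation}
The $H^1$ norm on the left comes from interior elliptic estimates. We shall contradict \eqref{decay}.

\subsection{The models}
Replace $y$ by a constant times $(\int_0^yB\,dy)^{1/q}$, and change the gauge. We may then assume that $A=-cy^qdx$, in coordinates that are Euclidean to first order at $0$. Dilate by $h=(c\lambda)^{-1/(q+1)}$, and put
$$V=y^q-i\partial_x,\qquad\partial_\pm=\pm\partial_y+V .$$
On the original disc $|z|<\delta$, the operators $D$ and $D^*$ are constant multiples of $\partial_++O(\delta)\nabla$ and $\partial_-+O(\delta)\nabla$. There are two model forms on $\R^2$.

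(I) If $q\ge2$, we use $P^-$ and
$$Q^0=(\partial_-u,\partial_-u')+a(0)(\partial_+u,\partial_+u'),$$
with the norm $\|\partial_yu\|+\|Vu\|+\|u\|$.

(II) If $q=1$ and $k\ge1$, we use $P^+$ and
$$Q^0=(y^{2k}\partial_-u,\partial_-u')+(v,\partial_+u')+(\partial_+u,v'),$$
with the norm $\|w\partial_yu\|+\|wVu\|+\|wu\|+\|v/w\|$, where now $w=\langle y\rangle^k$.

In case (II) we have rescaled $v$ and $Q$. The term $(v,v')$ then carries a factor $O(h^{2k})$, which is $O(\delta^{2k}w^{-2})$ on the disc when $h\le\delta$. So in both cases there is a form $Q^\lambda=Q^0+O(\delta)$ on $\R^2$ whose coefficients are those of the normalized true form in the disc, and those of $Q^0$ outside it.

Fourier transformation in $x$ gives forms $Q^0(\xi)$ on the line, with $V=y^q+\xi$. We continue them holomorphically to $\xi\in\C$.

\begin{lemma}\label{sigma}
The form $Q^0(\xi)$ is invertible off a discrete set $\Sigma=\overline\Sigma$, which is nonempty and does not meet $\R$. In each horizontal strip the inverse is uniformly bounded for large $|\Re\xi|$. For $\xi\in\Sigma$ the range of $Q^0(\xi)$ is not dense.
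\end{lemma}

\begin{proof}
The symmetry of $\Sigma$ holds because $Q^0(\xi)^*=Q^0(\bar\xi)$.

In case (II), the kernel of $\partial_+$ is spanned by $e=e^{-V^2/2}$. A right inverse of $\partial_+$ is $f\mapsto e\int_{-\Re\xi}^yf/e$. By Schur's test it is bounded from $L^2(w^2dy)$ to the space of the $u$'s, uniformly in horizontal strips. Write $u$ as a multiple of $e$ plus an element of the range of this inverse, and do the same for $u'$ with $\bar\xi$ in place of $\xi$. Then $Q^0(\xi)$ becomes block triangular. Two of the diagonal blocks are uniformly invertible. The third is the scalar
$$\int y^{2k}(\partial_-e)^2\,dy=4\int(s-\xi)^{2k}s^2e^{-s^2}\,ds,$$
which is to be divided by the squared norm of $e$, of size $\langle\xi\rangle^{2k}$. This scalar is a polynomial of degree $2k$, positive on $\R$. All the assertions follow.

In case (I), $Q^0(\xi)$ is a multiple of the form of
$$-\partial_y^2+V^2+\alpha V_y,\qquad\alpha=\frac{1-a(0)}{1+a(0)}.$$
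Either $|\alpha|<1$, or $\alpha=1$ and $q$ is odd. So for real $\xi$ the form dominates $\|u_y\|^2+\|Vu\|^2$. Since $q\ge2$, the measure of $\{|V|\le K\}$ tends to $0$ as $|\xi|\to\infty$, for each $K$. Hence the form dominates an arbitrarily large multiple of $\|u\|^2$ for large real $\xi$, and a bounded imaginary part of $\xi$ is then a small perturbation. Also $Q^0(\xi)-Q^0(0)$ is compact. By the analytic Fredholm theorem it remains only to show that $\Sigma\ne\emptyset$. For this we adapt the Wronskian argument of Christ \cite{C93}.

Let $S=y^{q+1}/(q+1)+\xi y$ and $y_0=C(1+|\xi|)^{1/q}$, with $C$ large. The Liouville--Green approximation \cite[Ch.~6]{O} gives a null solution, entire in $\xi$, with
$$u_+=V^{-(1+\alpha)/2}e^{-S}\big(1+O(y^{-q-1})\big)\qquad(y\ge y_0),$$
and the corresponding bound for its derivative. Reflection in $y$ replaces $(\xi,\alpha)$ by $(-\xi,\alpha)$ if $q$ is odd, and by $(\xi,-\alpha)$ if $q$ is even. So we obtain in the same way a solution $u_-$ that decays at $-\infty$. By Gronwall's inequality on $[-y_0,y_0]$, the Wronskian $\mathcal W(\xi)$ of $u_+$ and $u_-$ is entire of order at most $1+1/q<2$. Its zeros lie in $\Sigma$.

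For real $\xi$, the function $g=e^Su_+$ satisfies
$$-g_y(y)=(1+\alpha)\,e^{2S(y)}\int_y^\infty V_y\,e^{-2S}g .$$
Hence $g$ is positive and decreasing on $[0,\infty)$, and $g\gtrsim y_0^{-N}$ on $[0,y_0]$. Likewise $u_-(0)\gtrsim y_0^{-N}$. Let $\xi\to-\infty$. Then $S\le-c|\xi|^{1+1/q}$ for $\frac12|\xi|^{1/q}\le y\le|\xi|^{1/q}$. Integrating the last identity over $[0,1]$ gives $u_+(0)\ge\exp(c|\xi|^{1+1/q})$.

Now $|\mathcal W|/(u_+(0)u_-(0))$ is the energy of the function equal to $u_\pm/u_\pm(0)$ for $\pm y\ge0$. This function has the value $1$ at $0$, so its energy is bounded below. Thus $\log|\mathcal W(\xi)|$ grows faster than $|\xi|$. By Hadamard's factorization theorem, $\mathcal W$ has a zero.
\end{proof}

\subsection{Solutions of slow growth}
Choose $\gamma>0$ so that $\Sigma$ misses the line $\Im\xi=\gamma$ and contains a point $\xi_0$ with $0<\Im\xi_0<\gamma$. Let $\HH^0$ be the space of the model form. By Lemma \ref{sigma} and Plancherel's theorem, $Q^0$ is invertible on $\HH^0$. It is also invertible on $e^{-\gamma x}\HH^0$, with test functions in $e^{\gamma x}\HH^0$.

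The two inverses differ on some datum $f\in C_0^\infty$. Otherwise, for every such $f$, the Fourier transform of the common solution would be holomorphic in $0<\Im\xi<\gamma$. It would solve the equation at $\xi_0$ with right side $\hat f(\xi_0,\cdot)$. So $Q^0(\xi_0)$ would have dense range, contrary to Lemma \ref{sigma}.

Fix such an $f$, and then fix $\delta$ small. For all large $\lambda$, $Q^\lambda$ is invertible on both spaces, and its inverses are within $O(\delta)$ of those of $Q^0$. Let $\bu_\lambda$ be the difference of the two solutions with datum $f$. It solves the true homogeneous equation in $|z|<\delta$. So its first component $u_\lambda$ satisfies $P^\pm_\lambda u_\lambda=0$ there. In case (II) its second component is $Du_\lambda$ times a factor of polynomial size in $\lambda$.

The $L^2$ norm of $\bu_\lambda$ on a fixed compact set in the dilated variables is bounded below. On the disc $|z|<\delta$, the norm of $u_\lambda$ is at most $C\lambda^Ne^{C/h}=e^{o(\lambda)}$. This contradicts \eqref{decay}. \qed

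\medskip
The Corollary follows from the two theorems, since a real analytic function of two variables with a nonisolated zero vanishes on an arc.

\end{document}
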